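# Locking and Splitting of the Two Transitions in a Dipole-Conserving XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional dipole-conserving XY model has two dipole channels, each with its own phase-gradient (PG) vortex. Simulations and Gaussian theory recently suggested that anisotropy, $J_1\neq J_2$, separates their transitions unless the mixed coupling $J_3$ vanishes. We study the lattice model rigorously and find a different phase diagram. For every $J_1,J_2>0$ there is an interval of positive $J_3$ on which the generalized helicity moduli of the two channels vanish at exactly the same positive temperature. We also prove that the transitions do split when $J_2$ is small. Both results rest on a vortex-stability inequality for the fully renormalized moduli, valid at all couplings and temperatures. The inequality forces each channel to lose its stiffness discontinuously, and it excludes the proposed isotropic jump $T_c/\pi$.

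*Introduction.*— A Kosterlitz–Thouless (KT) phase survives only while the energy of a vortex outweighs its entropy [1]. In the XY model this balance predicts that the helicity modulus jumps from $2T_c/\pi$ to zero [2]. The existence of the phase is a theorem [3], and there are rigorous results on the stiffness discontinuity [4]. The universal threshold was recently obtained for scalar discrete Gaussian and sine-Gordon models [5,6].

Dipole conservation, familiar from fractonic superfluids and dipolar bosons [7], changes the defects involved. Wang, Chen, Yan and Ye [8] argued that the dipole-conserving XY model is disordered by two species of PG vortices. From simulations and two approximately independent Coulomb gases, they concluded that the transition splits for $J_1\ne J_2$ and $J_3>0$, and merges on the line $J_3=0$. The two species, however, distort the same field. Can one stay bound after the other has proliferated?

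In this Letter, we prove that it cannot when $J_3$ is small. Free vortices of one species remove part of the stiffness that confines the other, and what remains is below the stability threshold. The transitions are therefore *locked* on an open set of anisotropic couplings. They *split* on another open set. To our knowledge, these are the first rigorous results on the transitions of this model.

The proofs use Ginibre's duplication method [9,10], a Cauchy–Schwarz argument of Regev and Stephens-Davidowitz [11], and the McBryan–Spencer shift [12]. Related monotonicity results for height functions appear in [13]. The strategy of identifying a renormalized response and then comparing the cost of a defect with its number of positions is known from scalar problems [6,14]. Here it meets a new obstacle. At fixed boundary conditions, a PG vortex can be displaced along one of the two axes only by creating ordinary phase vortices. We show that these cost little enough to restore its full entropy.

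*Model and KT diagnostics.*— We set the lattice spacing to one and use central differences $\partial_\alpha$. With $(K_1,K_2,K_3)=\beta(J_1,J_2,2J_3)$, the model of [8] is

$$-\beta H=\sum_x\big[K_1\cos\partial_1^2\theta+K_2\cos\partial_2^2\theta+K_3\cos\partial_1\partial_2\theta\big].\tag{1}$$

The first two terms based at $x$ live on that site. The third lives on the plaquette $x+(\frac12,\frac12)$. The dipole fields are $\chi_\alpha(x)=\theta_{x+\hat x_\alpha}-\theta_x$, with correlators $C_\alpha(r)=\langle e^{i(\chi_\alpha(r)-\chi_\alpha(0))}\rangle$.

Let $\Lambda_L$ be the centered square of side $L=3^n$, and keep the terms based in it. On its outer ring of sites and beyond, clamp $\theta$ to the quadratic twist $\frac12\gamma_1x_1^2+\frac12\gamma_2x_2^2+\gamma_3x_1x_2$. The stiffness matrix is

$$S=-\lim_{L\to\infty}L^{-2}\,\nabla_\gamma^2\ln Z_L\Big|_{\gamma=0}=\begin{pmatrix}S_1&\nu&0\\ \nu&S_2&0\\0&0&S_3\end{pmatrix}.\tag{2}$$

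Its diagonal entries are the generalized helicity moduli, $(S_1,S_2,S_3)=\beta(J_{s1},J_{s2},2J_{s3})$. The cross modulus $\nu$ is omitted in [8] but is allowed by symmetry.

Section I of the Supplemental Material (SM) shows that the limit exists, that $0\le S\le\operatorname{diag}(K_1,K_2,K_3)$ as quadratic forms, and that $S$ is nondecreasing in each coupling. Each channel thus has one transition temperature,

$$T_c^{(\alpha)}=\sup\{T:J_{s\alpha}>0\},\qquad\alpha=1,2.$$

With $\sigma=\sqrt{S_1S_2}$ and $B=S_3+2\nu+2\sigma$, define

$$\kappa_\alpha(S)=\sqrt{\frac{S_\alpha}{B}}\Big(S_3+\sigma-\frac{\nu^2}{\sigma}\Big),\qquad \eta_\alpha(S)=\frac1{2\pi\sqrt{S_\alpha B}}.\tag{3}$$

For singular $S$, take the limit along $S+\epsilon\mathbb 1$ as $\epsilon\downarrow0$. The optimal continuum PG vortex has reduced energy $\pi\kappa_\alpha\ln L$, and $\kappa_\alpha$ is nondecreasing in $S$ (SM, Sec. II). The important singular case is

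$$S_2=0\quad\Longrightarrow\quad \nu=0,\quad\kappa_2=0,\quad\kappa_1=\sqrt{S_1S_3}.\tag{4}$$

The next two theorems hold for the lattice model at all $T>0$ and all $J_1,J_2,J_3\ge0$.

**Theorem 1 (vortex stability).** *For $\alpha=1,2$, either $S_\alpha=0$ or $\kappa_\alpha(S)\ge2/\pi$.*

**Theorem 2 (correlations).** *In every Gibbs state, $\limsup_{|r|\to\infty}\ln|C_\alpha(r)|/\ln|r|\le-\eta_\alpha(S)$. In particular, $C_\alpha$ decays faster than any power when $J_{s\alpha}=0$.*

They are proved in SM, Secs. IV and V.

*Phase diagram.*— By [3], there is $T_{XY}>0$ below which the ordinary XY model, with unit coupling and free boundary conditions, has correlations bounded below by a power of the distance. Our main result is the following.

**Theorem 3.** *Let $J_1\ge J_2>0$ and $J_3\ge0$.*

*(i) Jumps. With a universal constant $c_0>0$,*
$$c_0J_2\le T_c^{(\alpha)}\le \bar T_\alpha:=\frac\pi2\,\frac{\sqrt{J_\alpha}\,\big(2J_3+\sqrt{J_1J_2}\big)}{\sqrt{2J_3+2\sqrt{J_1J_2}}}.\tag{5}$$
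*The modulus $J_{s\alpha}$ is positive at $T_c^{(\alpha)}$ and zero above it.*

*(ii) Locking. At $J_3=0$ the two transition temperatures have a common value $T_0=T_0(J_1,J_2)\geq c_0J_2$. Moreover,*
$$T_c^{(1)}=T_c^{(2)}\qquad\text{for all}\qquad 0\le J_3\le\frac{2T_0^2}{\pi^2J_1}.\tag{6}$$

*(iii) Splitting. If $\bar T_2<T_{XY}\min(J_1,2J_3)$, then $T_c^{(2)}<T_c^{(1)}$. For $\bar T_2<T<T_{XY}\min(J_1,2J_3)$, $C_1$ is bounded below by a power in the free-boundary state, while $C_2$ decays faster than any power. For fixed $J_1,J_3>0$, the hypothesis holds for all small $J_2$.*

We prove the three parts in turn and then treat the isotropic point.

**(a) Jumps.** The lower bound in (5) is proved in the End Matter. The upper bound follows from Theorem 1 and $S\le\operatorname{diag}(K_1,K_2,K_3)$.

The matrix $S$ is a decreasing limit of continuous nondecreasing functions of $\beta$, so it is right-continuous in $\beta$. The function $\kappa_\alpha(S)=\inf_{\epsilon>0}\kappa_\alpha(S+\epsilon\mathbb 1)$ is upper semicontinuous. Hence $\kappa_\alpha\ge2/\pi$ still holds at $T_c^{(\alpha)}$, which forces $S_\alpha>0$ there.

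**(b) Locking.** Suppose that exactly one of $S_1,S_2$ vanishes at temperature $T$, and let $\alpha$ label the other. Theorem 1 and (4) give $2/\pi\le\sqrt{S_\alpha S_3}\le\beta\sqrt{2J_1J_3}$. An intermediate phase therefore requires

$$T\le\frac\pi2\sqrt{2J_1J_3}.\tag{7}$$

At $J_3=0$ this is impossible, so the transitions coincide at some $T_0$. Since $S$ is nondecreasing in $J_3$, both channels are stiff for $T\le T_0$ at every $J_3$. An intermediate phase thus also requires $T>T_0$. In the range (6), this contradicts (7).

As an illustration, the estimate $T_0\approx0.45$ of [8] for $J_1=1$, $J_2=0.6$ would give locking at least up to $J_3\approx0.04$. This is below the first nonzero fixed-$J_3$ slice, $J_3=0.2$, reported there.

**(c) Splitting.** Take a rectangle with free boundary conditions. By Ginibre's inequality, setting $J_2=0$ can only lower $C_1$. The remaining Hamiltonian depends only on $\chi_1$. The change of variables from $\theta$ to its first column together with $\chi_1$ preserves Haar measure. Thus $\chi_1$ is an ordinary XY model with couplings $J_1$ and $2J_3$.

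Ginibre's inequality and [3] now give a power-law lower bound on $C_1$ for $T<T_{XY}\min(J_1,2J_3)$. By Theorem 2, $S_1>0$ there. For $T>\bar T_2$, part (i) gives $S_2=0$, and Theorem 2 gives the decay of $C_2$. ∎

**(d) Isotropic point.** Reference [8] takes the three renormalized moduli to share a value $J_{s0}$, and predicts $J_{s0}(T_c^-)=T_c/\pi$. Write $\nu=\rho\beta J_{s0}$, where $|\rho|\le1$. Then

$$\kappa_\alpha=\beta J_{s0}\,\frac{3-\rho^2}{\sqrt{4+2\rho}}<\frac85\,\beta J_{s0}.$$

By Theorem 1, a nonzero $J_{s0}$ exceeds $5T/4\pi$ whatever $\nu$ is. For $\nu=0$ it is at least $4T/3\pi$, so that $\eta_\alpha\le3/16$ and the value $1/4$ is never reached.

The discrepancy comes from the vortex texture. At isotropic coupling $J$, and with $\varphi$ the polar angle, the field $x_1\varphi+t\,x_2\ln r$ has energy $2\pi J(1-t+t^2)\ln L$. Reference [8] uses $t=1$, but the minimum is at $t=\frac12$.

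*Discussion.*— Anisotropy does not always produce an intermediate phase, even when $J_3>0$. The two vortex species cannot be treated as independent gases, because the energy of each depends on the whole matrix $S$. In this respect they resemble dislocations in the theory of isotropic and anisotropic melting [15].

Our statements concern the clamped moduli (2), and we have not proved that these equal the moduli measured on a torus. We also do not determine the order of the locked transition or the exact boundary between the two regimes. Finally, Theorem 1 need not be an equality at $T_c$, since phase vortices may relax a PG vortex further.

## End Matter

Here we prove the lower bound in (5), which gives the interval (6) its positive length. By monotonicity, it suffices to find $K_0<\infty$ such that $S_1,S_2>0$ at $K=(K_0,K_0,0)$. Then $c_0=1/K_0$. We use the notation of SM, Sec. I, and the following result.

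**Membrane bound** ([16], Sec. 2). *Let $h:\mathbb Z^2\to\mathbb Z$ vanish outside a centered square and have weight $\exp(-\|\Delta h\|^2/2K')$, where $\Delta$ is the lattice Laplacian. If $K'$ exceeds a universal constant, then for every square and every real $\mu$ on it,*
$$E(h\cdot\mu)^2\ge\tfrac12K'\,\mu\cdot(\Delta^2)^{-1}\mu,$$
*with $\Delta^2$ restricted to the square.*

Fix such a $K'$. We first compare the cosine interaction with a Gaussian one. A different comparison, through Gaussian mixtures, is used in [13,17].

**Claim.** *There is $K_0<\infty$ such that, for independent integers $k,k'$ with weights $I_k(K_0)$ and $e^{-k'^2/2K'}$, the law of $(p,q)=(k+k',k-k')$ is a positive semidefinite kernel.*

*Proof.* Jacobi's triple product gives
$$\sum_ne^{-n^2/2K'}e^{in\phi}\propto\prod_{j\ge1}(1+t_j\cos\phi),\qquad t_j=\frac1{\cosh[(j-\frac12)/K']}.$$
So $k'$ is a sum of independent variables with weights $(t_j/2,1,t_j/2)$ on $\{-1,0,1\}$. Define $\lambda_j$ by $I_1(\lambda_j)/I_0(\lambda_j)=t_j$. The sum $K_0=\sum_j\lambda_j$ is finite, and $k$ is a sum of independent variables with weights $I_n(\lambda_j)$. Convolution preserves positive semidefiniteness, so it suffices to treat one $j$.

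For one $j$, the kernel is proportional to the sum over $m$ of the blocks
$$\begin{pmatrix}I_{m-1}&t_jI_m\\t_jI_m&I_{m+1}\end{pmatrix}$$
placed on the indices $m\pm1$. Each block is positive semidefinite because $I_m^2I_1^2\le I_{m-1}I_{m+1}I_0^2$. This is the Cauchy–Schwarz inequality for the positive semidefinite kernel $e^{2\lambda_j\cos\phi\cos\phi'}$, applied to $\cos(m+1)\phi$ and $\cos(m-1)\phi'$. ∎

Now work in $\Lambda_L$ at $K=(K_0,K_0,0)$. Let $W$ be the indicator of the group of conserved currents $k=(\partial_2^2h,-\partial_1^2h,0)$, with $h$ integer and supported in $\Lambda_{L/3}$, multiplied by $\exp(-\|\partial_1\partial_2h\|^2/K')$. Since $h$ is a linear function of $k$ on this group, $W$ is a weight. Imposing it lowers $V$ by Lemma 1.

Let $k'$ be an independent current with Gaussian single-term weights and the same $W$. Its height function has exactly the membrane law. Also
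$$(k\cdot a)^2-(k'\cdot a)^2=(p\cdot a)(q\cdot a),$$
and the right side has nonnegative mean by the Claim and the positive semidefiniteness of $W(k)W(k')$. Hence $V_L(a)\ge E(k'\cdot a)^2$.

Take a smooth $\psi\ne0$ supported inside the central third of the unit square. Put $\psi_L(x)=L\psi(x/L)$ and $a=(\partial_2^2\psi_L,0,0)$, so that $k'\cdot a=h\cdot\partial_2^4\psi_L$. The membrane bound and Cauchy–Schwarz give
$$V_L(a)\ge\frac{K'}2\,\frac{\|\partial_2^2\psi_L\|^4}{\|\Delta\psi_L\|^2},$$
whose right side has a positive limit. On the other hand, Lemma 2 gives $\limsup V_L(a)\le S_1\int(\partial_2^2\psi)^2$. Thus $S_1>0$, and $S_2>0$ by symmetry. ∎

## Supplemental Material

The remaining proofs are arranged as follows.

1. Section I derives the correlation inequalities and constructs $S$.
2. Section II introduces dual heights and the PG-vortex twist.
3. Section III bounds the cost of phase vortices.
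4. Section IV proves Theorem 1.
5. Section V proves Theorem 2.

All side lengths and their ratios are powers of 3. Constants $c,C>0$ may depend on the couplings and on the parameter $\epsilon$ of Sec. II, but not on side lengths or their ratios.

### I. Currents and correlation inequalities

Write $D\theta=(\partial_1^2\theta,\partial_2^2\theta,\partial_1\partial_2\theta)$. A *twist* $a$ adds a real number $a_e$ to the argument of each term $e$ of (1). Its Euclidean norm is $|a|$. Let $Z_L(a)$ be the twisted partition function with $\theta$ clamped to zero. The constant twist $a=\gamma$ is equivalent to the boundary condition in (2).

Let $P^0$ be the law of independent integer currents $k_e$ with probabilities $e^{-K_e}I_{k_e}(K_e)$. Let $P_L$ be $P^0$ conditioned on
$$D^{\mathsf T}k=\partial_1^2k_1+\partial_2^2k_2+\partial_1\partial_2k_3=0$$
at every unclamped site. For any law of $k$, put
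$$f(a)=E\cos(k\cdot a),\qquad G(a)=E\cosh(k\cdot a),\qquad V(a)=E(k\cdot a)^2.$$
Fourier expansion gives $Z_L(a)/Z_L(0)=f_L(a)$. Under $P^0$,
$$\ln f=\sum_e K_e(\cos a_e-1),\quad \ln G=\sum_e K_e(\cosh a_e-1),\quad V=\sum_e K_ea_e^2.\tag{S1}$$

A *weight* is a function $W(k)=\exp\sum_i\lambda_i[\cos(k\cdot c_i)-1]$, with finitely many $\lambda_i\ge0$ and real vectors $c_i$, or a pointwise limit of such functions. Examples are the Gaussians $e^{-\lambda(k\cdot c)^2}$ and the indicators of subgroups, including conservation laws. A *weighted law* is $WP^0$, normalized.

For two copies $k,k'$, put $p=k+k'$ and $q=k-k'$. "Positive" will mean positive semidefinite as a kernel in $(p,q)$.

**Lemma 1.**

*(i) Suppose that $\Phi(k)\Psi(k')$ is positive and exponentially bounded, and that $E^0[\Psi W]>0$ for all weights $W$. Then $E^0[\Phi W]/E^0[\Psi W]$ does not increase when $W$ is multiplied by a further weight.*

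*(ii) A further weight can only raise $f$ and lower $G$ and $V$.*

*(iii) Every weighted law satisfies*
$$f(a+b)\ge f(a)^2f(b)^2,\qquad f(a)\ge e^{-V(a)/2}\ge e^{-C|a|^2},\qquad G(a)\ge e^{V(a)/2}.\tag{S2}$$

*Proof.* Under $P^0\otimes P^0$, each pair $(k_e,k_e')$ is the endpoint of a continuous-time planar random walk. Given the number of steps, $p_e$ and $q_e$ are independent and identically distributed. So the law of $(p,q)$ is positive. The identity
$$\cos(k\cdot c)+\cos(k'\cdot c)=2\cos\tfrac{p\cdot c}2\cos\tfrac{q\cdot c}2$$
shows that $W(k)W(k')$ is positive, because products and exponentials of positive kernels are positive.

For (i), the derivative of the ratio in a coupling $\lambda_i$ has the sign of
$$-E^0\big[\Phi(k)\Psi(k')W(k)W(k')\sin\tfrac{p\cdot c_i}2\sin\tfrac{q\cdot c_i}2\big]\le0.$$
Limits of weights follow by dominated convergence.

For (ii), take $(\Phi,\Psi)=(1,e^{ik'\cdot a})$ and $(e^{k\cdot a},1)$. In the first case the denominator is strictly positive for finite $\lambda_i$, by Fourier expansion of $W$ and (S1). Expanding $G$ at small $a$ gives the statement for $V$.

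For (iii), apply Cauchy–Schwarz to $\cos\frac{p\cdot(a+b)}2$ and $\cos\frac{q\cdot(a-b)}2$. This gives
$$f(a)^2f(b)^2\le f(a+b)f(a-b),$$
and $f\le1$ yields the first inequality. Taking $a=b$ and iterating gives $f(a)\ge f(2^{-n}a)^{4^n}\to e^{-V(a)/2}$. The bound $V(a)\le C|a|^2$ follows from (ii) and (S1). The same iteration with $\cosh$ treats $G$. ∎

Tile $\Lambda_R$ by cells of side $L$, and drop the conservation laws on the outer ring of every cell. The resulting *decoupled law* $P^{\rm dec}$ is a product of copies of $P_L$. If $a_i$ is the restriction of $a$ to cell $i$, Lemma 1 gives
$$f_R(a)\ge\prod_if_L(a_i),\qquad G_R(a)\le\prod_iG_L(a_i),\qquad V_R(a)\le\sum_iV_L(a_i).\tag{S3}$$

The matrices defined by $\gamma\cdot S^{(L)}\gamma=V_L(\gamma)/L^2$ therefore decrease to a limit $S\le\operatorname{diag}K$. Reflection symmetry gives the zeros in (2). (The plaquettes protruding from the square carry independent centered currents and do not affect these entries.)

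A term with coupling $K+\tilde K$ is equivalent to two parallel terms, and setting the second current to zero is a weight. Hence $S^{(L)}$ and $S$ are nondecreasing in each coupling.

**Lemma 2.** *Let $a(x)=L^{-1}A(x/L)+o(L^{-1})$ uniformly, with $A$ continuous on the closed unit square. Then*
$$\limsup V_L(a)\le\limsup2\ln G_L(a)\le\int A\cdot SA.$$
*For constant $\gamma$, $f_L(\gamma/L)\to e^{-\gamma\cdot S\gamma/2}$.*

*Proof.* Use (S3) with cells of fixed side $\ell$. In each cell, $2\ln G_\ell(a_i)=V_\ell(a_i)+O(L^{-4})$. The sum over cells tends to $\int A\cdot S^{(\ell)}A$. Now let $\ell\to\infty$ and use (S2).

For a constant twist, the lower bound on $G$ in (S2) matches this upper bound. So the moment generating function of $k\cdot\gamma/L$ converges to that of a Gaussian of variance $\gamma\cdot S\gamma$. Its characteristic function then converges too. ∎

### II. Dual heights and the PG-vortex twist

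#### A. Heights

A conserved current on $\Lambda_L$ can be written as
$$k_1=\partial_2u,\qquad k_2=\partial_1v,\qquad k_3=-\partial_1u-\partial_2v,\qquad\omega:=\partial_1u.\tag{S4}$$
Here $u$ and $v$ are integers on the vertical and horizontal edges that meet $\Lambda_L$. The relations hold on its sites and internal plaquettes.

To construct them, first solve
$$\partial_2\omega=\partial_1k_1,\qquad\partial_1\omega=-\partial_1k_3-\partial_2k_2.\tag{S5}$$
The compatibility condition for (S5) is $D^{\mathsf T}k=0$. In turn, (S5) is the compatibility condition for integrating $u$ and $v$. The solution is unique up to integer *rigid motions* $u=u_0+\omega_0x_1$, $v=v_0-\omega_0x_2$.

Let $\Gamma$ be either $\Lambda_L$ or, for large $L$, the *frame* $\Lambda_L\setminus\Lambda_{L/3}$. Let $\|\cdot\|$ be the $\ell^2$ norm over its sites, its internal plaquettes, or the edges meeting it. Call a linear functional $F$ of real heights *tame on $\Gamma$* if
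$$|F|\le C\big(\|k\|+\|\omega\|+L^{-1}\|u\|+L^{-1}\|v\|\big).$$

**Lemma 3.** *A tame functional that vanishes on rigid motions equals $k\cdot b$ for a twist $b$ supported in $\Gamma$ with $|b|\le C$.*

*Proof.* This is a discrete Korn inequality. Subtract a rigid rotation so that $\omega$ has mean zero. View $\omega$ as a piecewise constant function on the polygon tiled by the plaquettes of $\Gamma$.

By Bogovskii's theorem [18], there is a vector field $g\in H_0^1$ on this polygon with $\operatorname{div}g=\omega$ and $\|\nabla g\|_{L^2}\le C\|\omega\|$. The constant is uniform because the rescaled polygons are uniformly Lipschitz. Let $g_1,g_2$ be its fluxes through vertical and horizontal edges. They vanish on the boundary, satisfy $\partial_1g_1+\partial_2g_2=\omega$, and have lattice gradients of norm at most $C\|\omega\|$. Summation by parts and (S5) give
$$\|\omega\|^2=\sum\big(k_1\partial_1g_2-k_2\partial_2g_1-k_3\partial_1g_1\big)\le C\|k\|\,\|\omega\|.$$

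By (S4), the gradients of $u$ and $v$ now have norm at most $C\|k\|$. After subtracting constants, Poincaré's inequality gives $|F|\le C\|k\|$. The Riesz representation theorem supplies $b$. ∎

#### B. The PG vortex

Fix $\epsilon>0$ and put $S'=S+\epsilon\mathbb 1$ and $\kappa'=\kappa_1(S')$. In this subsection, $S_1,S_2,S_3,B$ refer to $S'$, and $q$ denotes momentum. Let
$$d(q)=(q_1^2,q_2^2,q_1q_2),\qquad Q(q)=d\cdot S'd.$$

A unit vortex of $\chi_1$ has an amplitude $\xi(q)$ satisfying $q_2\xi_1-q_1\xi_3=1$ and $q_1\xi_2-q_2\xi_3=0$. Solutions differ by multiples of $d$. The one that minimizes $\xi\cdot S'\xi$ is
$$\xi=\Big(\frac1{q_2},0,0\Big)-\frac{S_1q_1^2+\nu q_2^2}{q_2\,Q}\,d,\qquad \xi\cdot S'\xi=\frac{S_1S_3q_1^2+(S_1S_2-\nu^2)q_2^2}{Q}.$$
The poles at $q_2=0$ cancel, so $\xi$ is smooth away from zero and homogeneous of degree $-1$. On the unit circle,
$$\oint\frac{q_\alpha^2}{Q}\,d\phi=\frac{2\pi}{\sqrt{S_\alpha B}}.\tag{S6}$$
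Thus $\oint\xi\cdot S'\xi\,d\phi=2\pi\kappa'$. Being a minimum of quadratic forms, $\kappa_1$ is nondecreasing in its matrix argument.

Let $A(x)$ be the inverse Fourier transform of $-2\pi i\xi$. It is also smooth away from zero and homogeneous of degree $-1$. The transform of $r^{-1}e^{im\varphi}$ is $2\pi(-i)^{|m|}|q|^{-1}e^{im\phi}$, so
$$\oint_{|x|=1} A\cdot S'A\,d\varphi=2\pi\kappa'.\tag{S7}$$

The lattice vortex twist is
$$\tau(x)=-2\pi i\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\,\xi(\hat q)\,e^{iq\cdot(x-x_0)},$$
where $\hat q_\alpha=2\sin(q_\alpha/2)$ and $x_0=(0,\frac12)$. Each component is evaluated on its own sites or plaquette centers. The parities of $\xi$ make the integrand periodic, and it is smooth except at $q=0$, where $\xi(\hat q)=\xi(q)+O(|q|)$. The usual lattice Green function asymptotics give $\tau(x)=A(x)+O(|x|^{-2})$. The lattice equations
$$\partial_2\tau_1-\partial_1\tau_3=2\pi\delta_{x_0},\qquad\partial_1\tau_2-\partial_2\tau_3=0$$
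hold exactly.

Write $\tau^y=\tau(\cdot-y)$ for a lattice point $y$ with $|y|_\infty\le L/9$. Let $\zeta$ be a smooth cutoff on scale $L$, equal to 0 for $|x|_\infty\le L/4$ and to 1 for $|x|_\infty\ge L/3$. Summation by parts using (S4) gives
$$k\cdot(1-\zeta)\tau^y=-2\pi u(x_0+y)+F_y(u,v).$$
The coefficients of $F_y$ are $O(L^{-2})$ and are supported where $\zeta$ varies. Writing $\equiv$ for equality modulo $2\pi$ on conserved integer currents, we obtain
$$k\cdot\tau^y\equiv k\cdot\zeta\tau^y+F_y,\qquad|\zeta\tau^y|\le C.\tag{S8}$$
The functional $F_y$ is tame on the frame. On a rigid motion $k=0$, so $F_y=2\pi(u_0+\omega_0y_1)$ there.

The term $\omega_0y_1$ is the obstruction to moving the vortex along $\hat x_1$. The next section supplies the means to cancel it.

### III. The cost of phase vortices

Let $\Omega_L$ be $2\pi$ times the average of $\omega$ over the plaquettes based at $\Lambda_L\cap(3\mathbb Z)^2$. Apply Lemma 3 to $\Omega_L-2\pi\omega(\frac12,\frac12)$. This gives a twist $o$ with
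$$\Omega_L\equiv k\cdot o,\qquad|o|\le C.$$
It plays the role of a unit phase vortex. By (S2), $f_L(o)\ge c$, but much more is true.

**Lemma 4.** *At every $T>0$, $\delta_L:=1-f_L(o)\le C/L^2$. Consequently $f_L(no)\ge1-Cn^2/L^2$ for all integers $n$.*

*Proof.* We first show that $\Omega_L$ concentrates near zero modulo $2\pi$. Tile $\Lambda_L$ by $N\asymp L^{1/3}$ cells of side $\ell\asymp L^{5/6}$, with their own variables $\Omega_j\equiv k\cdot o_j$. Lemma 3, applied to $\ell(\Omega_L-\Omega_j)$, gives $\Omega_L-\Omega_j=k\cdot b_j$ with $|b_j|\le C/\ell$. Define
$$\Xi(t)=E\exp\sum_j\cos\big[k\cdot(o_j+b_j)-t\big].$$
Under $P_L$ this equals $E_Le^{N\cos(\Omega_L-t)}$. The identity
$$\cos(k\cdot c-t)+\cos(k'\cdot c)=2\cos\tfrac{p\cdot c-t}2\cos\tfrac{q\cdot c-t}2$$
lets us apply Lemma 1(i). Hence $\Xi_L(t)/\Xi_L(0)\le\Xi^{\rm dec}(t)/\Xi^{\rm dec}(0)$.

By (S1) and Lemma 1(ii), $G^{\rm dec}(\ell b_j)\le C$. For large $L$ it follows that
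$$P^{\rm dec}\Big(\sum_j|k\cdot b_j|>1\Big)\le CNe^{-\ell/N}\le e^{-3N}.$$
Therefore $\Xi^{\rm dec}(t)$ is within constant factors of $X(t)^N$, where
$$X(t)=E_\ell\,e^{\cos(\Omega_\ell-t)}=\sum_mI_m(1)f_\ell(mo)\cos mt\in[e^{-1},e].$$
All Fourier coefficients are positive and $f_\ell(o)\ge c$. So $X(t)/X(0)\le e^{-ct^2}$ for $|t|\le\pi$. Since $\Xi_L(0)\le e^N$, we conclude that
$$E_L\,e^{N[\cos(\Omega_L-t)-1]}\le Ce^{-cNt^2}.$$
Cover the circle by arcs of length $N^{-1/2}$ and sum this bound over their centers. With $\Omega_L$ reduced to $(-\pi,\pi]$,
$$P_L\big(|\Omega_L|>L^{-1/12}\big)\le Ce^{-cL^{1/6}}.\tag{S9}$$

Next, $9\Omega_{3L}$ is exactly the sum of the nine variables $\Omega_j$ of the cells of side $L$. By (S3), $1-E_{3L}\cos9\Omega_{3L}\le9\delta_L$. For small $t$ we have $1-\cos9t\ge81(1-Ct^2)(1-\cos t)$. Together with (S9), this gives
$$(3L)^2\delta_{3L}\le(1+CL^{-1/6})\,L^2\delta_L+CL^2e^{-cL^{1/6}}.$$
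Both errors are summable over $L=3^n$, so $L^2\delta_L$ is bounded. The last assertion follows from $1-\cos nt\le n^2(1-\cos t)$. ∎

### IV. Proof of the stability inequality

By symmetry we take $\alpha=1$. Let $z_L=f_L(\tau)\in(0,1]$, the relative weight of a PG-vortex boundary condition. We first show that it tends to zero if the channel is stiff. We then show that it would nevertheless grow if $\kappa_1<2/\pi$.

#### A. A stiff channel suppresses vortices

**Lemma 5.** *If $S_1>0$, then $f_L(m\tau+b_L)\to0$ for every integer $m\ne0$ and all twists $b_L$ of bounded norm.*

*Proof.* By (S2) it suffices to treat $b_L=0$. Let $U^\pm$ be $2\pi$ times the average of $u$ over the $L$ edges protruding from the top or bottom of $\Lambda_L$. These functionals are tame and equal $2\pi u_0$ on rigid motions. By (S8) and Lemma 3, $U^\pm\equiv k\cdot\tau^\pm$ with $|\tau^\pm-\tau|\le C$.

Suppose that $f_L(m\tau)$ is bounded below along a subsequence. Then (S2) gives $f_L(m\tau^\pm)\ge c_m>0$ along it. In $\Lambda_{ML}$, telescoping $k_1=\partial_2u$ gives
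$$\sum_{\text{top cells}}U^+-\sum_{\text{bottom cells}}U^-=\frac{2\pi}L\sum_xk_1(x).$$
Multiply by $m$ and take the expected cosine. By (S3), the left side yields at least $c_m^{2M}$. By Lemma 2, the right side yields $e^{-2\pi^2m^2M^2S_1}$ as $L\to\infty$. These are incompatible for large $M$. ∎

#### B. Moving the vortex

Fix a large $M$, set $R=ML$, and tile $\Lambda_R$ by cells of side $L$. Let $Y$ be the set of cell centers with $|y|_\infty\le R/9$, so that $|Y|\ge cM^2$.

For $y\in Y$ and large $L$, choose integers $n_i$ on the $8M^2/9$ cells of the frame such that
$$\sum_in_i=y_1,\qquad|n_i|\le L/M.$$
With $F_y$ defined on scale $R$, the functional $F_0-F_y+\sum_in_i\Omega_i$ vanishes on rigid motions. It is tame on the frame, uniformly in $M$ and $y$, because Cauchy–Schwarz gives $|\sum_in_i\Omega_i|\le C\|\omega\|$. Lemma 3 and (S8) now give
$$k\cdot\tau\equiv k\cdot a^y,\qquad a^y=\tau^y+b^y-\sum_in_io_i,\tag{S10}$$
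where $b^y$ is supported in the frame and $|b^y|\le C$. We take $a^0=\tau$.

Under the decoupled law, $f^{\rm dec}(a^y)$ is a product over three kinds of cells.

- The cell centered at $y$ contributes exactly $z_L$.
- The other cells in $\Lambda_{R/3}$ carry $\tau^y$. By Lemma 2 and (S7), their variances sum to at most $2\pi\kappa'\ln M+C$ for large $L$. By (S2), they contribute at least $cM^{-\pi\kappa'}$.
- On the frame, $\tau^y+b^y$ has bounded norm, and Lemma 4 gives $f_L(n_io_i)\ge1-C/M^2$. By (S2), these cells contribute at least $c(1-C/M^2)^{2M^2}$, which is bounded below.

Thus, for $L$ large depending on $M$,
$$f^{\rm dec}(a^y)\ge cM^{-\pi\kappa'}z_L.\tag{S11}$$

#### C. Summing over positions

Assume $S_1>0$, and consider the weight
$$W=\exp\sum_{y\in Y\setminus0}\big[\cos\big(k\cdot(a^y-a^0)\big)-1\big].$$
By (S10), $W=1$ on the support of $P_R$. So $P_R$ arises from $WP^{\rm dec}$ by imposing further conservation laws. Apply Lemma 1(ii) and expand $W$ in Fourier series:
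$$z_R\ge\frac{\sum_mw_m\,f^{\rm dec}\big(a^0+\sum_ym_y(a^y-a^0)\big)}{\sum_mw_m\,f^{\rm dec}\big(\sum_ym_y(a^y-a^0)\big)},\qquad w_m=\prod_y\frac{I_{m_y}(1)}{I_0(1)}.$$
Here $m$ ranges over $\mathbb Z^{Y\setminus0}$, and every term is positive.

In the numerator, keep only the terms with one $m_y=1$ and all others zero. By (S11), they sum to at least $cM^{2-\pi\kappa'}z_L$.

In the denominator, the term $m=0$ equals one. For $m\ne0$, choose $y$ with $m_y\ne0$. In the cell at $y$, the twist is $m_y\tau^y$ plus vortex twists centered in other cells. The latter have bounded norm there as $L\to\infty$, so the term tends to zero by Lemma 5. By dominated convergence, the denominator tends to one.

We have shown that
$$z_{ML}\ge cM^{2-\pi\kappa'}z_L\qquad\text{for all }L\ge L_0(M),$$
with $c$ independent of $M$. If $\kappa_1(S)<2/\pi$, choose $\epsilon$ so that $\kappa'<2/\pi$, and then choose $M$ so that the prefactor is at least 2. Iteration contradicts $0<z_L\le1$. This proves Theorem 1. ∎

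### V. Proof of the correlation bound

Let $m_R=\langle\cos\chi_\alpha(0)\rangle$ in $\Lambda_R$ with $\theta$ clamped to zero. By the inequality of [10], arbitrary phase shifts in ferromagnetic cosine couplings cannot raise $|\langle e^{i\chi_\alpha(0)}\rangle|$ above its unshifted value. Conditioning on the spins outside two disjoint squares therefore gives
$$|C_\alpha(r)|\le m_R^2\qquad\text{for }R\le|r|/3\tag{S12}$$
in every Gibbs state.

Put $\eta'=\eta_\alpha(S')$, with $S'$ and $Q$ as in Sec. II. The inverse Fourier transform of $-iq_\alpha/Q(q)$ is defined up to an affine function. By (S6), it has the form
$$w_0(x)=-\eta'x_\alpha\ln|x|+|x|\,\varpi(\varphi)$$
with $\varpi$ smooth. As in (S7), its continuum second derivatives satisfy $\oint Dw_0\cdot S'Dw_0\,d\varphi=\eta'$.

Cut off $w_0+\eta'x_\alpha\ln M$ smoothly on the scales 1 and $M$. This gives a function $w_M$ equal to $\eta'x_\alpha\ln M$ for $|x|_\infty\le1$ and to zero for $|x|_\infty\ge M/4$. By scaling, each cutoff adds a bounded energy, so
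$$\int Dw_M\cdot S\,Dw_M\le\eta'\ln M+C.$$

Set $w(x)=Lw_M(x/L)$ on $\Lambda_{ML}$, and let $s=\delta_{\hat x_\alpha}-\delta_0$. If $D^{\mathsf T}k=s$ at the unclamped sites, then $k\cdot Dw=s\cdot w=\eta'\ln M$. The current expansion therefore gives
$$m_{ML}=M^{-\eta'}\,\frac{E^0\big[e^{k\cdot Dw}\,\mathbf 1\{D^{\mathsf T}k=s\}\big]}{E^0\big[\mathbf 1\{D^{\mathsf T}k=0\}\big]}.$$

Let $\Phi$ and $\Psi$ be the two integrands, with the constraints imposed only at the unclamped sites of the central cell. Then $\Phi(k)\Psi(k')$ is the product of $e^{p\cdot Dw/2}\mathbf 1\{D^{\mathsf T}p=s\}$ and the same function of $q$, so it is positive. The remaining constraints are weights. By Lemma 1(i), decoupling the cells can only increase the ratio.

Since $Dw=0$ in the central cell, Lemma 2 yields
$$m_{ML}\le M^{-\eta'}\,m_L\prod_{i\ne0}G_L\big((Dw)_i\big)\le CM^{-\eta'/2}\,m_L$$
for all large $L$. Iterate this bound and use (S12). Letting $M\to\infty$ and then $\epsilon\to0$ proves Theorem 2. ∎
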